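\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rank}

\title{A short uniform proof of the inequalities for distinguished unipotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

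\maketitle

\begin{abstract}
Bertoloni Meli, Koshikawa and Leake characterized the distinguished unipotent orbits of a connected reductive group by a system of inequalities indexed by the Weyl group. We give a short proof of their theorem which treats all root systems and all rational weight functions at once, with no classification and no computer. Its ingredients are the triangle inequality, a greedy choice of orthogonal roots, and the dimension formula for induced unipotent classes in characteristics $2$ and $0$.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $G$ is a connected reductive group over an algebraically closed field of characteristic $0$, with root system $\Phi$, Weyl group $W$, and a chosen base $\Delta$ of cardinality $r$. For a root $\gamma$, write $|\gamma|$ for whichever of $\pm\gamma$ is positive. A \emph{weight function} is a map
\[
    \rho: \Delta \to \Q_{\geq 0},
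\]
which we extend linearly to $\Phi$. Put $V_i = \{\gamma \in \Phi : \rho(\gamma) = i\}$.

\begin{definition}[\cite{BMKL}]
The weight function $\rho$ is \emph{distinguished} if $\#V_2 = \#V_0 + r$. It is \emph{non-degenerate} if, for all $w \in W$ and $\alpha \in \Delta$, the coefficient $\zeta(w)_\alpha$ of $\alpha$ in
\[
    \zeta(w) = \sum_{\gamma \in V_2} |w\gamma| - \sum_{\gamma \in V_0} |w\gamma|
\]
is strictly positive.
\end{definition}

Distinguished weight functions correspond to the distinguished unipotent orbits of Bala and Carter \cite{BC}. Our purpose is to give a simple proof of the following theorem of Bertoloni Meli, Koshikawa and Leake.

\begin{theorem}[{\cite[Theorem 1.2]{BMKL}}] \label{thm: main}
A weight function $\rho: \Delta \to \Q_{\geq 0}$ is non-degenerate exactly when it is distinguished.
\end{theorem}

Geometrically, the theorem says that the cuspidal polytope of \cite[\S 2]{BMKL} has an interior point precisely for distinguished $\rho$. In this form it enters the classification of cuspidal sheaves on the stack of $L$-parameters \cite{BMK}.

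Only one preliminary reduction is needed. Let $\fa$ be the real span of the coroots, and for $\nu \in \fa$ set
\[
    F(\nu) = \sum_{\gamma \in V_2} |\pair{\gamma}{\nu}| - \sum_{\gamma \in V_0} |\pair{\gamma}{\nu}|.
\]

\begin{lemma} \label{lem: F}
Non-degeneracy of $\rho$ is equivalent to the condition that $F(\nu) > 0$ for all non-zero $\nu \in \fa$.
\end{lemma}
\begin{proof}
If $\delta_\alpha$ is the fundamental coweight dual to $\alpha$, then $\zeta(w)_\alpha = F(w^{-1}\delta_\alpha)$. For fixed $w$, the vectors $w^{-1}\delta_\alpha$ generate a closed Weyl chamber. The function $F$ is linear on each such chamber, and the chambers cover $\fa$.
\end{proof}

The proof in \cite{BMKL} goes through the Bala--Carter classification. It has a separate combinatorial argument for each classical type and uses a computer for the exceptional types. We argue as follows instead. Given $\nu$, we choose orthogonal roots $\beta_1, \beta_2, \ldots$ in $V_0$, each as large as possible on $\nu$. The triangle inequality then reduces $F(\nu) \geq 0$ to counting the roots moved by the involutions $s_{\beta_1} \cdots s_{\beta_m}$. In characteristic $2$ these involutions are unipotent elements of a Levi subgroup, and the count follows from a general bound on the fixed space of such an element. In characteristic $0$ the same bound is strict, which rules out $F(\nu) = 0$. Section~\ref{sec: unipotent} proves the bound, Section~\ref{sec: distinguished} applies it, and Section~\ref{sec: converse} proves the converse.

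The tools are classical. Beyond textbook structure theory and $\mathfrak{sl}_2$-theory, we quote only the dimension formula of Lusztig and Spaltenstein \cite{LS}. The roots $\beta_i$ are an ordered version of Kostant's cascade \cite{Kostant}. The lifting of the Weyl group in characteristic $2$ is well known (see \cite{Tits}), and comparing fixed spaces with centralizers is a familiar device in the study of modules with finitely many orbits (see \cite{GLMS}). Section~\ref{sec: converse} adapts a standard argument from Bala--Carter theory. Differences of the same shape as $F$ occur in the work of Benoist and Kobayashi on tempered homogeneous spaces \cite{BK}, which is not used here.

\begin{remark}
A second, less computational proof of Theorem~\ref{thm: main}, generated by OpenAI's Astra, is announced in \cite[Remark 1.8]{BMKL}. We have not seen it, so we can neither compare it with the proof below nor exclude some overlap.
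\end{remark}

\section{Unipotent elements} \label{sec: unipotent}

Theorem~\ref{thm: main} concerns only the root system, so we may use groups over any field to prove it. Let $K$ be $\CC$ or $\overline{\FF}_2$. The set $\Psi = \{\gamma \in \Phi : \rho(\gamma) \in 2\Z\}$ is stable under its own reflections. Let $H$ be the connected reductive group over $K$, defined and split over the prime field, whose split maximal torus $S$ has character lattice $\Z\Phi$ and whose roots and coroots are those of $\Psi$.

The roots of non-negative weight define a parabolic subgroup $P = LU$ of $H$, where the Levi factor $L \supset S$ has root system $V_0$. Let $U' \subset U$ be generated by the root subgroups of weight at least $4$. By the commutator relations, $U'$ is normal in $P$, and
\[
    V = U/U'
\]
is the direct product of the root subgroups indexed by $V_2$. In particular $V$ is commutative, and $P$ acts on it through $L$. Since $\dim V = \#V_2$ and $\dim L = \#V_0 + r$, we see that $\rho$ is distinguished if and only if $\dim V = \dim L$.

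Write $\fl = \Lie L$ and $\fs = \Lie S$. When $K = \CC$, we identify $V$ with the $L$-module $\bigoplus_{\gamma \in V_2} (\Lie H)_\gamma$ by the exponential map.

We use the following result, which holds for any parabolic subgroup $P = LU$ of a connected reductive group $H$ over an algebraically closed field of any characteristic.\footnote{Only the inequality $\dim Z_H(g) \leq \dim Z_L(u)$ is needed. It also follows by applying \cite[Proposition 1.2(a)]{Lusztig84} to the unipotent class that meets $uU$ densely. Such a class exists because $H$ has finitely many unipotent classes \cite{Lusztig76}.}

\begin{theorem}[{\cite[Theorem 1.3]{LS}}] \label{thm: LS}
For each unipotent $u \in L$ there is $g \in uU$ with $\dim Z_H(g) = \dim Z_L(u)$.
\end{theorem}

For $u = 1$, the $P$-conjugacy class of $g$ has dimension at least $\dim P - \dim L$, so it is dense in $U$. This is Richardson's dense orbit theorem. Passing to the quotient, we find that $L$ has a dense orbit in $V$. If $K = \CC$ and $e$ is any point of that orbit, then
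\begin{equation} \label{eqn: surjective}
    \ad e: \fl \longrightarrow V \quad \text{is surjective.}
\end{equation}

\begin{lemma} \label{lem: fixed}
If $u \in L$ is unipotent, then $\dim V^u \leq \dim Z_L(u)$. The inequality is strict if $u$ has infinite order.
\end{lemma}
\begin{proof}
Take $g$ as in Theorem~\ref{thm: LS}. The non-empty fibers of the map $U \to U$, $x \mapsto gxg^{-1}x^{-1}$, are cosets of $Z_U(g)$. Its image lies in the preimage of $(u-1)V$, which has codimension $\dim V^u$ in $U$. Therefore
\[
    \dim V^u \leq \dim Z_U(g) \leq \dim Z_H(g) = \dim Z_L(u).
\]
If $u$ has infinite order, then $g^j \notin U$ for all $j \neq 0$. So $Z_U(g)$ has infinite index in $Z_H(g)$, and the second inequality is strict.
\end{proof}

We apply the lemma once in each characteristic.

\begin{corollary} \label{cor: two}
Suppose $\rho$ is distinguished, and let $\beta_1, \ldots, \beta_m \in V_0$ be pairwise orthogonal. For $j = 0, 2$, let $N_j$ be the number of $\gamma \in V_j$ such that $\pair{\gamma}{\beta_i^\vee} \neq 0$ for some $i$. Then $N_2 \geq N_0 + 2m$.
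\end{corollary}
\begin{proof}
Take $K = \overline{\FF}_2$. The involution $w = s_{\beta_1} \cdots s_{\beta_m}$ moves exactly $N_j$ elements of $V_j$. Lift it to an $\FF_2$-point $u$ of the normalizer of $S$ in $L$. Then $u^2 \in S(\FF_2) = \{1\}$, so $u$ is unipotent. Parametrize the root subgroups over $\FF_2$. Because $\FF_2^\times = \{1\}$, the element $u$ acts on $V$ and on $\fl/\fs$ by permuting coordinates as $w$ permutes $V_2$ and $V_0$. Hence
\[
    \dim V^u = \#V_2 - \tfrac12 N_2, \qquad \dim (\fl/\fs)^u = \#V_0 - \tfrac12 N_0.
\]
The image of $Z_L(u)$ in $L/S$ is fixed pointwise under conjugation by $u$, so its tangent space at the base point lies in $(\fl/\fs)^u$. Also $Z_L(u) \cap S = S^w$ has dimension $r - m$. Lemma~\ref{lem: fixed} now gives
\[
    \#V_2 - \tfrac12 N_2 \leq \dim Z_L(u) \leq (r - m) + \#V_0 - \tfrac12 N_0.
\]
Substituting $\#V_2 = \#V_0 + r$ finishes the proof.
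\end{proof}

Two orthogonal roots are called \emph{strongly orthogonal} if neither their sum nor their difference is a root.

\begin{corollary} \label{cor: zero}
Suppose $\rho$ is distinguished. Let $\beta_1, \ldots, \beta_m \in V_0$ be pairwise strongly orthogonal, with $m \geq 1$, and put $\eta = \beta_1^\vee + \cdots + \beta_m^\vee$. If $|\pair{\gamma}{\eta}| \leq 2$ for all $\gamma \in V_0$, then $F(\eta) > 0$.
\end{corollary}
\begin{proof}
Take $K = \CC$. The $\mathfrak{sl}_2$-triples of the $\beta_i$ commute with each other, so their sum is an $\mathfrak{sl}_2$-triple $(z, \eta, z')$ in $\fl$. On any finite-dimensional $\mathfrak{sl}_2$-module we have $2\rk z = \sum \min(|j|, 2)$, where $j$ runs over the eigenvalues of $\eta$ with multiplicity. Indeed, both sides equal $2d$ on the irreducible module of dimension $d+1$.

The unipotent element $\exp z$ has infinite order. By Lemma~\ref{lem: fixed}, the kernel of $z$ on $V$ has smaller dimension than its kernel on $\fl$. Since $\dim V = \dim \fl$, we obtain
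\[
    \sum_{\gamma \in V_2} |\pair{\gamma}{\eta}| \geq 2\rk(z|_V) > 2\rk(z|_{\fl}) = \sum_{\gamma \in V_0} |\pair{\gamma}{\eta}|. \qedhere
\]
\end{proof}

\section{Distinguished case} \label{sec: distinguished}

In this section $\rho$ is distinguished, and we fix a non-zero $\nu \in \fa$.

Choose roots $\beta_1, \ldots, \beta_n \in V_0$ recursively as follows. Let $R_i$ be the set of roots in $V_0$ orthogonal to $\beta_1, \ldots, \beta_{i-1}$. If $\nu$ vanishes on $R_i$, stop and set $n = i - 1$. Otherwise let $t_i$ be the maximum of $\pair{\cdot}{\nu}$ on $R_i$, and let $\beta_i$ be a longest root among those in $R_i$ attaining it. Since the sets $R_i = -R_i$ decrease, we have
\[
    t_1 \geq t_2 \geq \cdots \geq t_n > t_{n+1} := 0.
\]
The \emph{level} of a root $\gamma \in \Phi$ is the least $i$ with $\pair{\gamma}{\beta_i^\vee} \neq 0$, and $\eps(\gamma) = \pm 1$ denotes the sign of that pairing. If $\gamma$ is orthogonal to every $\beta_i$, it has no level and we set $\eps(\gamma) = 0$.

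\begin{lemma} \label{lem: cascade}
\leavevmode
\begin{enumerate}
    \item For every $\gamma \in V_0$ we have $|\pair{\gamma}{\nu}| = \eps(\gamma)\pair{\gamma}{\nu}$.
    \item If $\gamma \in V_0$ has level $i$ and $\gamma \neq \pm\beta_i$, then $\pair{\gamma}{\beta_i^\vee} = \pm 1$.
    \item The roots $\beta_1, \ldots, \beta_n$ are pairwise strongly orthogonal.
\end{enumerate}
\end{lemma}
\begin{proof}
A root of $V_0$ with no level lies in $R_{n+1}$, where $\nu$ vanishes. So let $\gamma \in V_0$ have level $i$. Replacing $\gamma$ by $-\gamma$ if necessary, assume $p = \pair{\gamma}{\beta_i^\vee} > 0$. The root $-s_{\beta_i}\gamma = p\beta_i - \gamma$ lies in $R_i$, so its value on $\nu$ is at most $t_i$. That is,
\[
    \pair{\gamma}{\nu} \geq (p-1)t_i \geq 0,
\]
which proves (1). If $p \geq 2$ and $\gamma \neq \beta_i$, then $\gamma$ is longer than $\beta_i$ and also attains the maximum $t_i$, contrary to the choice of $\beta_i$. This proves (2). Finally, a root $\beta_i \pm \beta_j$ with $i < j$ would violate (2).
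\end{proof}

We will bound $F(\nu)$ from below using the linear form
\[
    \xi = \sum_{\gamma \in V_2} \eps(\gamma)\gamma - \sum_{\gamma \in V_0} \eps(\gamma)\gamma.
\]

\begin{lemma} \label{lem: partial sums}
We have $\xi = \sum_{i=1}^n c_i\beta_i$, where all partial sums $C_m = c_1 + \cdots + c_m$ are non-negative.
\end{lemma}
\begin{proof}
The reflection $s_{\beta_i}$ preserves $V_0$ and $V_2$, and it groups the roots of level $i$ into pairs $\{\gamma, s_{\beta_i}\gamma\}$ on which $\eps$ takes opposite signs. Each pair contributes
\[
    \eps(\gamma)(\gamma - s_{\beta_i}\gamma) = |\pair{\gamma}{\beta_i^\vee}|\,\beta_i
\]
to the sum in which it occurs. Suppose there are $a_i$ such pairs in $V_0$ and $b_i$ in $V_2$. By Lemma~\ref{lem: cascade}(2), those in $V_0$ contribute exactly $(a_i + 1)\beta_i$. So $\xi = \sum c_i\beta_i$ with $c_i \geq b_i - a_i - 1$. Corollary~\ref{cor: two}, applied to $\beta_1, \ldots, \beta_m$, says that $\sum_{i \leq m} (b_i - a_i - 1) \geq 0$.
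\end{proof}

\subsection{Proof of Theorem \ref{thm: main} in the distinguished case}

By Lemma~\ref{lem: cascade}(1), the triangle inequality, and summation by parts,
\begin{equation} \label{eqn: main}
    F(\nu) \geq \pair{\xi}{\nu} = \sum_{i=1}^n c_i t_i = \sum_{m=1}^n C_m (t_m - t_{m+1}) \geq 0.
\end{equation}
Suppose that $F(\nu) = 0$. If $n = 0$, then $\nu$ vanishes on $V_0$, hence also on $V_2$. Over $\CC$ it is then a non-zero element in the kernel of the surjection \eqref{eqn: surjective}, which is impossible because $\dim \fl = \dim V$.

So $n \geq 1$. Rescale $\nu$ so that $t_1 = 2$, and let $m$ be the largest index with $t_m = 2$. Equality throughout \eqref{eqn: main}, together with Lemma~\ref{lem: cascade}(1), gives
\begin{equation} \label{eqn: equality}
    C_m = 0, \qquad \eps(\gamma)\pair{\gamma}{\nu} \geq 0 \quad \text{for all } \gamma \in V_0 \cup V_2.
\end{equation}
Put $\eta = \beta_1^\vee + \cdots + \beta_m^\vee$ and $w = s_{\beta_1} \cdots s_{\beta_m}$. Then $w$ preserves $V_0$ and $V_2$, and $w\nu = \nu - 2\eta$. Thus every root $\gamma$ satisfies
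\begin{equation} \label{eqn: eta}
    2\pair{\gamma}{\eta} = \pair{\gamma}{\nu} - \pair{w\gamma}{\nu}.
\end{equation}
For $\gamma \in V_0$, both terms on the right have absolute value at most $t_1 = 2$. Hence $F(\eta) > 0$ by Lemma~\ref{lem: cascade}(3) and Corollary~\ref{cor: zero}.

On the other hand, let $\gamma \in V_0 \cup V_2$. If $\gamma$ has level at most $m$, then $\eps(w\gamma) = -\eps(\gamma)$, so \eqref{eqn: equality} and \eqref{eqn: eta} give $\eps(\gamma)\pair{\gamma}{\eta} \geq 0$. Otherwise $\pair{\gamma}{\eta} = 0$. In both cases $|\pair{\gamma}{\eta}| = \eps(\gamma)\pair{\gamma}{\eta}$, and therefore
\[
    F(\eta) = \pair{\xi}{\eta} = 2C_m = 0.
\]
This contradiction shows that $F(\nu) > 0$. By Lemma~\ref{lem: F}, $\rho$ is non-degenerate. \qed

\begin{example}
In $E_6$, with Bourbaki's numbering, give $\alpha_1, \alpha_4, \alpha_6$ weight $2$ and $\alpha_2, \alpha_3, \alpha_5$ weight $0$. Then $\#V_0 = 6$. The set $V_2$ consists of $\alpha_1$, $\alpha_1 + \alpha_3$, $\alpha_6$, $\alpha_5 + \alpha_6$, and the eight roots obtained by adding a subset of $\{\alpha_2, \alpha_3, \alpha_5\}$ to $\alpha_4$. So $\rho$ is distinguished. If $(\beta_1, \beta_2, \beta_3) = (\alpha_2, \alpha_3, \alpha_5)$, then \eqref{eqn: main} reads
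\[
    F(\nu) \geq 2t_1 - t_2 - t_3 \geq 0.
\]
Thus individual $c_i$ can be negative. For $m = 3$, Corollary~\ref{cor: two} is the equality $12 = 6 + 2 \cdot 3$.
\end{example}

\section{Non-distinguished case} \label{sec: converse}

It remains to show that a non-distinguished weight function is degenerate. We prove the contrapositive, working over $K = \CC$. Assume that $F(\nu) > 0$ for all $\nu \neq 0$. The case $r = 0$ is trivial, so let $r > 0$. Then $V_2$ is non-empty, and a point $e$ of the dense $L$-orbit in $V$ is a non-zero nilpotent element of $\Lie H$.

First, $Z_L(e)$ contains no non-trivial torus. Otherwise, after replacing $e$ by an $L$-conjugate, some non-zero cocharacter $\nu$ of $S$ fixes $e$. The surjection \eqref{eqn: surjective} is then $\nu$-equivariant. So each weight of $\nu$ occurs in $\fl$ at least as often as in $V$, which gives $F(\nu) \leq 0$, a contradiction.

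Let $h \in \fa$ be the rational cocharacter of $S$ with $\pair{\gamma}{h} = \rho(\gamma)$ for all roots $\gamma$. Thus $\fl$ and $V$ are the eigenspaces of $\ad h$ on $\Lie H$ for the eigenvalues $0$ and $2$. There is an $\mathfrak{sl}_2$-triple $(e, h', f)$ with $h' \in \fl$. To obtain one, take any triple through $e$ and let $h'$ be the component in $\fl$ of its middle element. Then $[h', e] = 2e$ and $h' \in [e, \Lie H]$, so Morozov's lemma \cite[Ch.~VIII, \S 11.2]{Bourbaki} supplies $f$.

After conjugating the triple by $L$, we may assume that $h'$ comes from a cocharacter of $S$. Then a positive multiple of $h - h'$ is a cocharacter of $S$ fixing $e$, and hence $h = h'$. The kernel of \eqref{eqn: surjective} is therefore the Lie algebra of the centralizer of the triple. This centralizer is reductive \cite[\S 3.7]{CM} and lies in $Z_L(e)$. Having no non-trivial torus, it is finite. So \eqref{eqn: surjective} is bijective, $\dim L = \dim V$, and $\rho$ is distinguished. This completes the proof of Theorem~\ref{thm: main}. \qed

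\end{document}
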